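# Polynomial-time algorithms for learning exponential families under unknown polynomial threshold truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider samples from a $d$-dimensional exponential family that are observed only when they fall in an unknown set. For Gaussians, recent moment methods recover the parameters to error $\varepsilon$ in time $\mathrm{poly}(d/\varepsilon)$ if the set is a halfspace or has a low-degree algebraic boundary. For general exponential families, such a bound was known only for axis-aligned boxes. We give a $\mathrm{poly}(d/\varepsilon)$-time algorithm that uses $\mathrm{poly}(d)/\varepsilon^2$ samples when the set is any constant-degree polynomial threshold function of constant mass. It applies to well-conditioned log-concave families. Under a nondegeneracy condition, it also applies to product distributions on the hypercube and, for halfspaces, to zero-field Ising models in the Dobrushin regime.

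The proof shows that boundedly many moments of the truncated distribution determine the parameters exactly. A wrong candidate is exposed by the polynomial defining the set, multiplied by a fixed univariate square in the log-likelihood ratio. Convex optimization finds such tests without first learning the set.

## 1 Introduction

In truncated estimation, a sample is recorded only if it lands in a survival set $S$, and the task is to recover the distribution before truncation. One-dimensional versions go back to Galton, Pearson and Fisher; see [Coh91]. Efficient high-dimensional algorithms began with [DGTZ18], for Gaussians and a membership oracle for $S$. The oracle setting was later extended to exponential families [LWZ23] and to product distributions on the hypercube [FKT20].

When $S$ is unknown, it has to be restricted. For diagonal Gaussians and sets of bounded surface area, [KTZ19] obtained time $d^{\mathrm{poly}(1/\varepsilon)}$. Lee, Mehrotra and Zampetakis [LMZ24, LMZ26] extended this approach to exponential families. They approximate the indicator of $S$ by a polynomial, so their exponent of $d$ grows with $1/\varepsilon$, even for a halfspace. For some sets of bounded surface area, statistical query algorithms cannot avoid this growth [DKPZ24].

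Two questions organize [LMZ24]: can one go beyond Gaussians, and can one reach time $\mathrm{poly}(d/\varepsilon)$ for simple sets? That paper achieves both at once only for axis-aligned boxes. For Gaussians, there has since been much progress on the second question. Liu, Sridharan, Steurer and Wiedmer [LSSW26] handle halfspaces with $\tilde O(d^2/\varepsilon^2)$ samples under non-trivial truncation. Very recently, [GA26] obtained time $d^{O(k)}/\varepsilon^2$ whenever the boundary of $S$ lies in the zero set of a degree-$k$ polynomial. We know of no comparable result for general families, or even for independent biased coins truncated to a halfspace. This leaves the following question:

> *Can an exponential family be learned in time $\mathrm{poly}(d/\varepsilon)$ under truncation to an unknown halfspace or polynomial threshold function?*

### 1.1 Main contributions

We show that it can. A degree-$k$ *polynomial threshold function* (PTF) is a set $\{f\ge0\}$ with $\deg f\le k$. We call a family *regular* if its sufficient statistics have well-conditioned covariance and sub-exponential tails, and if one can sample from it and project onto its parameter set (Definition 3.1).

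**Theorem 1.1** (Informal, see Theorems 5.1 and 6.1). *Consider a regular family of log-concave distributions $P_\theta$ on $\mathbb R^d$ with polynomial sufficient statistics of constant degree. Suppose $P_{\theta^*}$ is truncated to an unknown constant-degree PTF of constant mass. From $\mathrm{poly}(d)/\varepsilon^2$ samples and in time $\mathrm{poly}(d/\varepsilon)$, one can compute $\hat\theta$ such that, with probability at least $0.99$,*
$$d_{\mathrm{TV}}(P_{\hat\theta},P_{\theta^*})\le\varepsilon .$$

**Remark.** The dependence of the sample size on $\varepsilon$ is optimal even without truncation. The exponent of $d$ depends on the degrees, the regularity constant and the mass of $S$. It is large, and we do not optimize it. For Gaussians, [LSSW26, GA26] are faster, and [GA26] covers more sets. Our contribution concerns the other families.

**Table 1.** Algorithms for an unknown survival set of constant mass.

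| Paper | Distribution | Survival set | Time |
|---|---|---|---|
| [LMZ24] | exponential families | axis-aligned box | $\mathrm{poly}(d/\varepsilon)$ |
| [LMZ24, LMZ26] | exponential families | approximable by polynomials | exponent grows with $1/\varepsilon$ |
| [LSSW26] | Gaussian | halfspace | $\mathrm{poly}(d/\varepsilon)$ |
| [GA26] | Gaussian | degree-$k$ boundary | $d^{O(k)}/\varepsilon^2$ |
| This work | log-concave families, Boolean products | constant-degree PTF | $\mathrm{poly}(d/\varepsilon)$ |
| This work | Ising models | halfspace | $\mathrm{poly}(d/\varepsilon)$ |

**High-level overview of our techniques and comparison to prior work.** The general algorithms of [LMZ24, LMZ26] first learn $S$ and then fit the parameters. Ours does not, and neither does that of [LSSW26]. They show that a halfspace changes the first three Gaussian moments only through one vector and one scalar, the *relative truncation parameter*, and that the three moments determine both exactly. Thus the parameters can be recovered directly, and higher accuracy needs no higher moments.

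Their moment formulas have no counterpart in a general family. We use inequalities, which also reduce to a one-dimensional problem. Polynomial approximation enters only there, and only at constant accuracy.

**Extensions to the hypercube.** Our argument uses no derivatives in the sample space, so it also works on discrete domains. There, truncation can destroy information: $S=\{x_1=1\}$ hides the first bias. We therefore assume that the covariance of the sufficient statistics *after truncation* has least eigenvalue bounded below by a constant. This can be checked from the data, and the parameters are not identifiable when the eigenvalue is zero.

**Theorem 1.2** (Informal, see Theorems 7.1 and 7.3 and Corollary 7.4). *Under this condition, the guarantees of Theorem 1.1 hold for:*

1. *product distributions on $\{\pm1\}^d$ with marginals bounded away from $0$ and $1$, truncated to an unknown constant-degree PTF of constant mass;*
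2. *zero-field Ising models satisfying Dobrushin's condition, truncated to an unknown halfspace of constant mass.*

*In both cases, $S$ can also be learned to error $\varepsilon$ in time $\mathrm{poly}(d/\varepsilon)$.*

We leave open whether the exponent can be made independent of the mass, and whether intersections of halfspaces can be handled.

### 1.2 Related work

**Method of moments.** Chow's theorem [Cho61] says that low-degree moments determine a threshold function under a known distribution. Lasserre and Putinar [LP15] use Stokes' formula to recover algebraic boundaries from exact moments. Using polynomials with prescribed signs as certificates is familiar from learning with label noise [DKKTZ22].

**Truncated learning.** Truncated product distributions on the hypercube are studied in [FKT20, CP26]. Linear regression with responses truncated to an unknown union of intervals is treated in [KMKC26].

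**Learning from positive samples.** Under the uniform distribution, halfspaces on the hypercube can be learned from positive samples [DDS15]. With only an imperfect Gaussian reference distribution, [DIKM26] give upper and lower bounds $d^{\Theta(\log(k/\varepsilon))}$ for intersections of $k$ halfspaces. Testing whether one measure dominates a multiple of another is also the basis of mixture proportion estimation [BLS10].

## 2 Technical overview

Let $T$ be the sufficient statistic, $D$ the truncated distribution, and $S=\{f\ge0\}$.

**Comparing a candidate with the truth.** On $S$, the density of $D$ is an unnormalized member $q^*$ of the family. We search over such members $q$. The log-likelihood ratio
$$h=\log(q^*/q)$$
is an affine function of $T$. We call $\mathbb E_D\log q$ the *level* of $q$.

Since $q^*$ dominates $D$, every function $p$ satisfies
$$\mathbb E_D\,p\le\int p_+\,q^*,\qquad\text{where } p_+=\max(p,0).$$
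We call $p$ a *violated test* for $q$ if this inequality fails with $q$ in place of $q^*$.

Suppose that $q\ne q^*$ and that the level of $q$ is at most that of $q^*$. Then $\mathbb E_Dh\ge0$, so $h$ is positive on a constant fraction of $D$. Put $\sigma$ for the distance between the two parameter vectors, and consider
$$p=f\cdot g(h/\sigma)^2,$$
where $g$ is a univariate polynomial approximating a ramp on the positive axis. Outside $S$ we have $p_+=0$ exactly, however crude $g$ is. Hence
$$\mathbb E_Dp-\int p_+q=\mathbb E_D\big[f\,g(h/\sigma)^2(1-e^{-h})\big].$$
Both the main term and the approximation error on the right are proportional to $\sigma$. One fixed polynomial $g$ therefore gives a violation of order $\sigma$, no matter how small $\sigma$ is.

**Low-degree moments determine the parameters.** Suppose two instances $D_1,D_2$ have the same low-degree moments. They then assign the same levels to all candidates, and we may assume that $q_2^*$ has the smaller level. If $q_1^*\ne q_2^*$, the test above gives
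$$\mathbb E_{D_1}p>\int p_+q_2^*\ge\mathbb E_{D_2}p=\mathbb E_{D_1}p,$$
a contradiction. This is our counterpart of the identifiability argument in [LSSW26].

**Estimating the parameters algorithmically.** The violation is concave in $p$, so we can maximize it over a space of polynomials. Any violated test gives a direction toward $q^*$. If there is none, the level of $q$ is too high, and we lower it. This is a switching subgradient method in the style of Polyak [Pol67].

**Sample complexity and runtime.** Violations must be estimated to accuracy about $\varepsilon$, uniformly over a space of polynomial dimension. This takes $\mathrm{poly}(d)/\varepsilon^2$ samples. The iteration ends after $\mathrm{poly}(d)/\varepsilon^2$ rounds.

**Organization.** Section 3 gives definitions and standard facts, and Section 4 gives estimates for truncated families. Section 5 proves a general theorem. Sections 6 and 7 apply it to log-concave families and to the hypercube.

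## 3 Preliminaries

### 3.1 Notation

Fix a measure $\nu$ on a space $\mathcal X$ and a map $T:\mathcal X\to\mathbb R^m$. The distribution $P_\theta$ has $\nu$-density $p_\theta=\exp(\langle\theta,T\rangle-A(\theta))$. Put $\mu_\theta=\mathbb E_\theta T$, so that $\nabla A=\mu_\theta$ and $\nabla^2A=\mathrm{Cov}_\theta(T)$.

We write $P^*=P_{\theta^*}$, $\alpha=P^*(S)$ and $D=P^*(\cdot\mid S)$. The norm $\|\cdot\|$ is Euclidean and $\|\cdot\|_r$ is the $L^r(P^*)$ norm. For a vector-valued function, $\|\cdot\|_r$ is applied to its Euclidean length. Integrals are with respect to $\nu$. Running times count arithmetic operations and oracle calls.

### 3.2 Regular families and witnesses

**Definition 3.1.** Let $\Lambda\ge2$. A family with closed convex parameter set $\Theta$ is *$\Lambda$-regular* if, for all $\theta\in\Theta$ and unit vectors $v$,
$$\mathrm{Var}_\theta\langle v,T\rangle\ge1/\Lambda,\qquad \mathbb E_\theta\exp\big(|\langle v,T-\mu_\theta\rangle|/\Lambda\big)\le2 .$$
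We also require oracles for evaluating $T$, projecting onto $\Theta$, and sampling from $P_\theta$ for $\theta\in\Theta$. An instance $(\theta^*,S)$ with $\theta^*\in\Theta$ is *$\Lambda$-admissible* if $\alpha\ge1/\Lambda$ and $\mathrm{Cov}_D(T)\succeq I/\Lambda$.

Regularity gives $I/\Lambda\preceq\nabla^2A\preceq2\Lambda^2I$ on $\Theta$. Conversely, constant two-sided covariance bounds on a fixed-radius neighborhood of $\Theta$ imply both inequalities for some constant $\Lambda$, by Taylor expansion of $A$. Covariance bounds of this kind are assumed in [LMZ24]. By coupling, a sampler with total variation error $\xi$ and running time polynomial in $1/\xi$ is sufficient.

**Definition 3.2.** Let $\phi:\mathcal X\to\mathbb R^N$ be a known feature map with $\|\phi\|_r\le B$, where $B\ge1$. An *$(r,\delta,\tau,B)$-witness* for $S$ is a function $f=\langle w,\phi\rangle$ with $\|w\|\le B$ such that

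1. $f\ge0$ on $S$ and $f\le0$ outside $S$;
2. $\|f\|_r\le1$;
3. $P^*(|f|<\tau)\le\delta$.

The algorithm is not given the witness. The parameters $r,\delta,\tau$ will be constants independent of $d$ and $\varepsilon$.

### 3.3 Approximation and concentration

**Fact 3.3** (Bernstein; see [Lub07]). *Let $\psi:\mathbb R\to\mathbb R$ be bounded and continuous, and let $b,\xi>0$. There is a polynomial $g$ with $|g(t)-\psi(t)|\le\xi e^{b|t|}$ for all $t\in\mathbb R$.*

**Fact 3.4** (Symmetrization and contraction [LT91]). *For i.i.d. copies $(s_i,Y_i)$ of a random pair $(s,Y)$, with $s$ a scalar and $Y$ a vector,*
$$\mathbb E\sup_{\|W\|\le L}\Big|\frac1n\sum_{i=1}^n s_i\langle W,Y_i\rangle_+-\mathbb E\,s\langle W,Y\rangle_+\Big|\le4L\sqrt{\frac{\mathbb E\,s^2\|Y\|^2}{n}} .$$

**Fact 3.5** ([CW01]). *Under any log-concave distribution on $\mathbb R^d$, a nonzero polynomial $g$ of degree at most $k$ satisfies, for $r\ge2$ and $t>0$,*
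$$\|g\|_{L^r}\le C_{k,r}\|g\|_{L^2},\qquad \Pr\big(|g|\le t\|g\|_{L^2}\big)\le C_k\,t^{1/k}.$$

## 4 Properties of truncated exponential families

In Sections 4 and 5, the family is $\Lambda$-regular, the instance is $\Lambda$-admissible, and $\mathrm{diam}\,\Theta\le B$. Unless stated otherwise, $C$ denotes a constant depending only on $\Lambda$, which may change from line to line.

### 4.1 A warm start

As in [DGTZ18, LWZ23, LMZ24], we begin with a fit that ignores the truncation. Since $D\le\Lambda P^*$, every unit vector $v$ satisfies
$$\mathbb E_D\exp\big(|\langle v,T-\mu_{\theta^*}\rangle|/\Lambda\big)\le2\Lambda .$$
Hence $\|\mathbb E_DT-\mu_{\theta^*}\|\le C$ and $\mathrm{Cov}_D(T)\preceq CI$. For any constant $\kappa\in(0,1]$, the mean $\hat t$ of $T$ over $O(m)$ samples then satisfies
$$\|\hat t-\mathbb E_DT\|\le\kappa\tag{4.1}$$
with probability $0.999$. We fix $\kappa$ in Lemma 5.2. The constants in this section use only $\kappa\le1$. Define
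$$\ell(\theta)=A(\theta)-\langle\theta,\hat t\rangle,\qquad \tilde T=(1,\,T-\hat t).$$

**Lemma 4.1.** *In time $\mathrm{poly}(m,B)$, we can find $\theta_0\in\Theta$ with $\|\theta_0-\theta^*\|\le C$, with probability $0.999$.*

*Proof.* For $x\sim P_\theta$, the vector $T(x)-\hat t$ is an unbiased estimate of $\nabla\ell(\theta)$ with second moment at most $C(m+B^2)$. Projected stochastic gradient descent and Markov's inequality therefore give $\ell(\theta_0)\le\min_\Theta\ell+1$ within the stated time. We have $\|\nabla\ell(\theta^*)\|\le C$, so strong convexity yields
$$1\ge\ell(\theta_0)-\ell(\theta^*)\ge\frac{\|\theta_0-\theta^*\|^2}{2\Lambda}-C\|\theta_0-\theta^*\| .$$
The claim follows. ∎

We condition on these two events from now on.

### 4.2 Unnormalized candidates

For $z=(c,\theta)\in\mathbb R\times\Theta$, let
$$q_z=\exp\big(\langle z,\tilde T\rangle-\ell(\theta_0)\big)=M(z)\,p_\theta,\qquad M(z)=e^{\,c+\ell(\theta)-\ell(\theta_0)} .$$
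Choose $z^*=(c^*,\theta^*)$ with $M(z^*)=1/\alpha$. Then $D$ has density $\mathbf 1_Sq_{z^*}$, and
$$h_z:=\log(q_{z^*}/q_z)=\langle z^*-z,\tilde T\rangle .$$
By Lemma 4.1 and smoothness, $c^*=\log(1/\alpha)+\ell(\theta_0)-\ell(\theta^*)$ has absolute value at most $C$. So $z_0=(0,\theta_0)$ satisfies $\|z_0-z^*\|\le R$ for some $R=R(\Lambda)\ge1$. Set
$$\mathcal Z=\{z\in\mathbb R\times\Theta:\|z-z^*\|\le2R\},\qquad a=\frac1{2\Lambda R},\qquad r=\frac{4(1+a)}a .$$

**Lemma 4.2.** *For every $z=(c,\theta)\in\mathcal Z$:*

1. $|\log(\alpha M(z))|\le C\|z-z^*\|$*. In particular, $1/C\le M(z)\le C$.*
2. $\mathbb E_\theta\exp(|\langle e,\tilde T\rangle|/\Lambda)\le C$ *for all unit vectors $e\in\mathbb R^{m+1}$. The same holds under $D$.*
3. $\int Fq_z\le C\|F\|_{r/4}$ *for every measurable $F\ge0$.*

*Proof.* On the segment from $\theta^*$ to $\theta$, smoothness bounds the gradient $\nabla\ell=\mu_\theta-\hat t$ by $C$. This gives (1). Together with regularity and $D\le\Lambda P^*$, it also gives (2).

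For (3), note that $a\|z-z^*\|\le1/\Lambda$. By (1) and (2),
$$\mathbb E_{P^*}e^{-(1+a)h_z}=\alpha\int q_ze^{-ah_z}=\alpha M(z)\,\mathbb E_\theta e^{-ah_z}\le C .$$
Now apply Hölder's inequality to $\int Fq_z=\alpha^{-1}\mathbb E_{P^*}[Fe^{-h_z}]$, with the conjugate exponents $r/4$ and $1+a$. ∎

## 5 Proof of the main result

**Theorem 5.1.** *For every $\Lambda\ge2$ there are $r\ge4$ and $\delta>0$ such that, for every $\tau\in(0,1)$, there is an integer $K$ with the following property. Consider a $\Lambda$-regular family with $\mathrm{diam}\,\Theta\le B$ and a $\Lambda$-admissible instance. Suppose that $S$ has an $(r,\delta,\tau,B)$-witness over a known feature map $\phi:\mathcal X\to\mathbb R^N$.*

*For any $\varepsilon\in(0,1)$, one can use $\mathrm{poly}(B,(m+1)^K)/\varepsilon^2$ samples from $D$ and time $\mathrm{poly}(B,N,(m+1)^K,1/\varepsilon)$ to compute $\hat\theta$ and $\hat\alpha$ such that, with probability at least $0.995$,*
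$$\|\hat\theta-\theta^*\|\le\varepsilon,\qquad d_{\mathrm{TV}}(P_{\hat\theta},P^*)\le\varepsilon,\qquad|\hat\alpha-\alpha|\le\varepsilon .$$

Our tests are linear functions $p_W=\langle W,\Psi\rangle$ of the features $\Psi=\phi\otimes\tilde T^{\otimes K}$. Define
$$V_z(W)=\mathbb E_D\,p_W-M(z)\,\mathbb E_\theta(p_W)_+,\qquad G(W)=\mathbb E_D\big[(p_W)_+\tilde T\big].$$
The function $V_z$ is concave in $W$. The constants $\gamma$ and $L$ below come from Lemma 5.2, and the step size $\eta$ and the number of rounds are set in Section 5.3.

> **Algorithm 1: Parameter estimation under unknown truncation**
>
> 1. Compute $\hat t$ and $\theta_0$ as in Section 4.1, and set $z=(0,\theta_0)$. Draw a new batch of samples from $D$, to be used in all rounds.
> 2. In each round, with $z=(c,\theta)$:
>    - Estimate $M(z)$ and draw fresh samples from $P_\theta$. Form the empirical versions $\hat V_z$ and $\hat G$.
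>    - Find $W$ maximizing $\hat V_z$ over $\|W\|\le L$, to additive error $\gamma\varepsilon/8$.
>    - If $\hat V_z(W)\ge\gamma\varepsilon/2$, set $y=\hat G(W)$. Otherwise set $y=(-1,0,\dots,0)$.
>    - Replace $z$ by the projection of $z+\eta y$ onto $\mathbb R\times\Theta$.
> 3. Return the final $\theta$ and an estimate of $1/M(z)$.

Section 5.1 shows that a wrong candidate violates a test unless its first coordinate is too large. Section 5.2 turns a violation into progress, and Section 5.3 combines the two.

### 5.1 Wrong candidates violate a low-degree test

**Lemma 5.2.** *There are $\kappa,\delta>0$ depending only on $\Lambda$, and $K,C_0$ and $\gamma\in(0,1)$ depending only on $\Lambda$ and $\tau$, such that the following holds. Assume (4.1), and suppose that $S$ has an $(r,\delta,\tau,B)$-witness. If $z=(c,\theta)\in\mathcal Z$ satisfies*
$$\sigma:=\|z-z^*\|>0\qquad\text{and}\qquad c-c^*\le\kappa\sigma,$$
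*then $V_z(W)\ge\gamma\sigma$ for some $W$ with $\|W\|\le L:=C_0B$.*

*Proof.* Let $f=\langle w,\phi\rangle$ be the witness. Write $e=(z^*-z)/\sigma=(e_0,e')$ and $u=\langle e,\tilde T\rangle$. Thus $h_z=\sigma u$ and $e_0\ge-\kappa$.

**The variable $u$ is often positive.** Take $\kappa\le1/3$. By (4.1), $|\mathbb E_Du-e_0|\le\kappa$, so $\mathbb E_Du\ge-2\kappa$.

If $\|e'\|\ge1/2$, admissibility gives $\mathrm{Var}_Du\ge1/(4\Lambda)$. Otherwise $|e_0|\ge\sqrt3/2$, and hence $|\mathbb E_Du|\ge1/2$. In both cases $\mathbb E_Du^2\ge1/(4\Lambda)$. Lemma 4.2(2) gives $\mathbb E_Du^4\le C$, so by Hölder's inequality,
$$\mathbb E_D|u|\ge\frac{(\mathbb E_Du^2)^{3/2}}{(\mathbb E_Du^4)^{1/2}}\ge c_1$$
for some $c_1=c_1(\Lambda)\in(0,1]$.

Fix $\kappa=c_1/4$. Then $\mathbb E_Du_+=\frac12(\mathbb E_D|u|+\mathbb E_Du)\ge c_1/4$. With $s=c_1/8$, the Paley–Zygmund inequality gives $D(u\ge s)\ge2\delta_1$ for some $\delta_1=\delta_1(\Lambda)>0$. Fix $\delta=\delta_1/\Lambda$. Then $D(f<\tau)\le\delta_1$, and therefore
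$$D(u\ge s,\ f\ge\tau)\ge\delta_1 .\tag{5.1}$$

**A non-polynomial test.** Let $\psi(t)=\min(1,t_+/s)$. The function $f\psi(u)^2(1-e^{-\sigma u})$ is nonnegative on $S$. On the event in (5.1), it is at least
$$\tau(1-e^{-\sigma s})\ge\tau\sigma s\,e^{-2R}.$$
With $\gamma=\frac12\delta_1\tau se^{-2R}$, we obtain
$$\mathbb E_D\big[f\psi(u)^2(1-e^{-h_z})\big]\ge2\gamma\sigma .\tag{5.2}$$

**Passing to a polynomial.** Put $b=1/(4r\Lambda)$, and let $\xi\in(0,1)$. By Fact 3.3, there is a polynomial $g$ with $|g(t)-\psi(t)|\le\xi e^{b|t|}$. Since $0\le\psi\le1$, this gives $|g(t)^2-\psi(t)^2|\le3\xi e^{2b|t|}$. We also have
$$|1-e^{-h_z}|\le\sigma|u|(1+e^{-h_z}).$$
Replacing $\psi$ by $g$ therefore changes the left side of (5.2) by at most
$$3\xi\sigma\int|f|\,|u|\,e^{2b|u|}(q_{z^*}+q_z)\le C\xi\sigma\,\|f\|_r\,\big\|ue^{2b|u|}\big\|_r\le C\xi\sigma .$$
The first inequality uses Lemma 4.2(3) and Cauchy–Schwarz. The second uses $\|f\|_r\le1$, the identity $2br=1/(2\Lambda)$, and Lemma 4.2(2) at $z^*$. Choose $\xi$ so that $C\xi\le\gamma$. The polynomial $g$ now depends only on $\Lambda$ and $\tau$.

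Let $p=f\,g(u)^2$. The signs of the witness give $p_+=p\,\mathbf 1_S$. Hence
$$\mathbb E_Dp-\int p_+q_z=\mathbb E_D\big[p\,(1-e^{-h_z})\big]\ge\gamma\sigma .$$

Finally, write $g(t)^2=\sum_{j=0}^Ka_jt^j$ with $K\ge1$, and let $\iota=(1,0,\dots,0)$. Since $\langle\iota,\tilde T\rangle=1$, we have $p=p_W$ for
$$W=w\otimes\sum_{j=0}^Ka_j\,e^{\otimes j}\otimes\iota^{\otimes(K-j)} .$$
Its norm is at most $C_0B$, where $C_0=\sum_j|a_j|$. ∎

### 5.2 A violated test gives a direction of progress

The next lemma holds for every test, including those whose signs do not match $S$. It is a weighted form of the variational inequality for relative entropy used in [NWJ10].

**Lemma 5.3.** *For all $z\in\mathcal Z$ and all $W$, we have $\langle z^*-z,G(W)\rangle\ge V_z(W)$.*

*Proof.* Write $p=p_W$. Using $t\ge1-e^{-t}$, we get
$$\langle z^*-z,G(W)\rangle=\mathbb E_D[p_+h_z]\ge\mathbb E_D\big[p_+(1-e^{-h_z})\big]=\mathbb E_Dp_+-\int_Sp_+q_z\ge V_z(W).\qquad∎$$

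### 5.3 Proof of Theorem 5.1

In this subsection, constants may also depend on $\tau$.

**Sample complexity.** By Lemma 4.2(2) and Minkowski's inequality, $\|\tilde T\|_j\le C_j\sqrt{m+1}$ for each fixed $j$. We have $\|\Psi\|=\|\phi\|\|\tilde T\|^K$ pointwise. Lemma 4.2 and Cauchy–Schwarz thus give
$$\mathbb E\big[\|\Psi\|^2\|\tilde T\|^2\big]\le CB^2(m+1)^{K+1}\tag{5.3}$$
under $D$, and under $P_\theta$ for every $(c,\theta)\in\mathcal Z$. Since $\|\tilde T\|\ge1$, this also bounds $\mathbb E\|\Psi\|^2$.

We claim that, with probability $0.998$, the following bounds hold for all $\|W\|\le L$ in every round that starts in $\mathcal Z$:
$$|\hat V_z(W)-V_z(W)|\le\frac{\gamma\varepsilon}8,\qquad\|\hat G(W)-G(W)\|\le\frac{\gamma\varepsilon}{16R}.\tag{5.4}$$

The quantities $\mathbb E_Dp_W$ and $G(W)$ do not depend on $z$. For the first, apply Chebyshev's inequality to the sample mean of $\Psi$. For the second, apply Fact 3.4 to each coordinate of $\tilde T$, followed by Markov's inequality. By (5.3), one batch of $\mathrm{poly}(B,(m+1)^K)/\varepsilon^2$ samples suffices for both.

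The remaining quantities use only simulated samples. Fact 3.4 controls $\mathbb E_\theta(p_W)_+$ uniformly in $W$. For the mass, put $\theta_s=\theta_0+s(\theta-\theta_0)$. Then
$$\log M(z)=c+\int_0^1\mathbb E_{\theta_s}\langle\theta-\theta_0,\,T-\hat t\rangle\,ds .$$
Drawing $s$ uniformly and then $x\sim P_{\theta_s}$ gives an unbiased estimate of the integral. Its variance is at most $C$ by Lemma 4.2(2). Polynomially many simulated samples per round therefore achieve the required accuracy with any inverse-polynomial failure probability. The number of rounds below is polynomial, so a union bound proves (5.4).

**Convergence.** By (5.3) and (5.4), every direction $y$ has norm at most a known bound $H=\mathrm{poly}(B,(m+1)^K)$, with $H\ge1$. Set
$$\zeta=\min(\gamma/4,\kappa)\,\varepsilon,\qquad\eta=\zeta/H^2,$$
and run $\lceil R^2H^2/\zeta^2\rceil+1$ rounds.

Consider a round with $\sigma=\|z-z^*\|\in[\varepsilon,2R]$. We claim that $\langle z^*-z,y\rangle\ge\zeta$.

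*Case (i): $\hat V_z(W)\ge\gamma\varepsilon/2$.* Then $V_z(W)\ge3\gamma\varepsilon/8$. Lemma 5.3 and (5.4) give
$$\langle z^*-z,y\rangle\ge\frac{3\gamma\varepsilon}8-2R\cdot\frac{\gamma\varepsilon}{16R}=\frac{\gamma\varepsilon}4 .$$

*Case (ii): $\hat V_z(W)<\gamma\varepsilon/2$.* Then $\sup_{\|W'\|\le L}V_z(W')\le3\gamma\varepsilon/4<\gamma\sigma$. By Lemma 5.2, we must have $c-c^*>\kappa\sigma$. Hence $\langle z^*-z,y\rangle=c-c^*\ge\kappa\varepsilon$.

Projection does not increase the distance to $z^*$. The next distance $\sigma'$ therefore satisfies
$$\sigma'^2\le\sigma^2-2\eta\zeta+\eta^2H^2=\sigma^2-\zeta^2/H^2 .$$
In a round with $\sigma<\varepsilon$, we have $\sigma'\le\varepsilon+\eta H\le2\varepsilon$.

Initially $\sigma\le R$, so by induction all iterates lie in $\mathcal Z$. Some round must start with $\sigma<\varepsilon$, since otherwise $\sigma^2$ would become negative. From that round on, $\sigma\le2\varepsilon$.

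The output thus satisfies $\|\hat\theta-\theta^*\|\le2\varepsilon$. Smoothness of $A$ gives $\mathrm{KL}(P^*\|P_{\hat\theta})\le\Lambda^2\|\hat\theta-\theta^*\|^2$, so Pinsker's inequality bounds the total variation distance by $C\varepsilon$. Lemma 4.2(1) gives $|1/M(z)-\alpha|\le C\varepsilon$, and $M(z)$ is estimated as above. Rescaling $\varepsilon$ by a constant proves the guarantees. The total failure probability is at most $0.005$.

**Runtime.** Each round maximizes a concave piecewise linear function of polynomial size over a ball in dimension $N(m+1)^K$. This takes polynomial time. ∎

## 6 Log-concave families

**Theorem 6.1** (Full statement of Theorem 1.1). *Fix $k$ and $\Lambda$. Consider a $\Lambda$-regular family on $\mathbb R^d$ with $\mathrm{diam}\,\Theta\le\mathrm{poly}(d)$, whose sufficient statistics are polynomials of degree at most $k$. Suppose that $P^*$ has a log-concave density and that $S$ is a degree-$k$ PTF with $\alpha\ge1/\Lambda$. Then the conclusions of Theorem 5.1 hold with probability $0.99$, using $\mathrm{poly}(d)/\varepsilon^2$ samples and time $\mathrm{poly}(d/\varepsilon)$.*

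Examples include products of exponential distributions with rates in a fixed compact subinterval of $(0,\infty)$. They also include the densities proportional to $e^{\langle\theta,x\rangle-U(x)}$, for any known potential $U$ whose Hessian lies between two positive constant multiples of $I$.

*Proof.* Constants here may depend on $k$. Let $g\ne0$ be a polynomial of degree at most $k$. By Fact 3.5, there is a constant $t>0$ with $P^*(|g|\le t\|g\|_2)\le\alpha/2$. Therefore
$$\tfrac12t^2\|g\|_2^2\le\mathbb E_Dg^2\le\Lambda\|g\|_2^2 .\tag{6.1}$$
Applying this to $g=\langle v,T-\mathbb E_DT\rangle$ shows that the instance is admissible, after enlarging $\Lambda$ by a constant. Let $r$ and $\delta$ be the corresponding constants of Theorem 5.1.

Let $\phi_0$ list the $N\le(d+1)^k$ monomials of degree at most $k$, and put $\Sigma=\mathbb E_D\phi_0\phi_0^\top$. Note that $m\le N$, since the statistics are linearly independent. By (6.1) and Fact 3.5, the coordinates of $\Sigma^{-1/2}\phi_0$ have bounded fourth moments under $D$. By Chebyshev's inequality, the empirical matrix $\hat\Sigma$ from $O(N^2)$ samples satisfies $\Sigma/2\preceq\hat\Sigma\preceq2\Sigma$ with probability $0.999$.

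Take $\phi=\hat\Sigma^{-1/2}\phi_0$. By (6.1), $\|\langle w,\phi\rangle\|_2$ is within a constant factor of $\|w\|$. Fact 3.5 then gives $\|\phi\|_r\le C\sqrt N$.

Write $S=\{f\ge0\}$ with $f\ne0$, and normalize so that $\|f\|_r=1$. The coefficient vector of $f$ in the basis $\phi$ has norm at most $C$. By Fact 3.5, $P^*(|f|<\tau)\le C\tau^{1/k}$, which is at most $\delta$ for a small constant $\tau$. So $f$ is a witness, and Theorem 5.1 applies. ∎

## 7 Extensions to the hypercube

On $\{\pm1\}^d$, the polynomial defining $S$ can be tiny on a constant fraction of the points. We correct this by rescaling it separately on the leaves of a shallow decision tree. Throughout, we add a small positive constant to $f$ so that it has no zeros on the cube and defines the same set. The features are all multilinear monomials up to a constant degree.

### 7.1 Product distributions

**Theorem 7.1.** *Fix $k,\Lambda$ and $\beta>0$. Let $P_\theta(x)\propto e^{\langle\theta,x\rangle}$ on $\{\pm1\}^d$, with $\Theta=[-\beta,\beta]^d$. Suppose that $S$ is a degree-$k$ PTF and that the instance is $\Lambda$-admissible. Then the conclusions of Theorem 5.1 hold with $\mathrm{poly}(d)/\varepsilon^2$ samples and time $\mathrm{poly}(d/\varepsilon)$.*

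Expand a polynomial $g$ in the orthonormal product basis of $P^*$, and let $\mathrm{Inf}_i(g)=\sum_{I\ni i}\hat g(I)^2$. We use two standard facts, with constants depending on $\beta$, the degree and the norm index.

- **Hypercontractivity** [OD14, Chapter 10]. Polynomials of bounded degree satisfy $\|g\|_r\le C\|g\|_1$.
- **Invariance** [MOO10, Theorem 2.1]. Suppose $\deg g\le k$ and $\max_i\mathrm{Inf}_i(g)\le\rho\,\mathrm{Var}\,g$. Replacing the standardized coordinates by independent standard Gaussians changes the distribution function of $g$ by at most $C\rho^{1/(8k)}$.

The construction below follows the regularity lemmas of [DSTW14, HKM14].

*Proof.* The family is regular after enlarging $\Lambda$, by Hoeffding's inequality and $\mathrm{Var}\,x_i\ge\mathrm{sech}^2\beta$. Let $r$ and $\delta<1$ be as in Theorem 5.1. It remains to find a witness. Call a nonzero polynomial $g$ of degree at most $k$ *$\rho$-flat* if $\max_i\mathrm{Inf}_i(g)\le\rho\|g\|_2^2$.

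**Flat polynomials are anti-concentrated.** We show that there are constants $\rho,\tau_0>0$ such that every $\rho$-flat $g$ satisfies
$$P^*(|g|<\tau_0\|g\|_2)\le\delta/2 .\tag{7.1}$$
If $\mathrm{Var}\,g\le\delta\|g\|_2^2/32$, then $|\mathbb Eg|\ge\frac34\|g\|_2$, and Chebyshev's inequality gives (7.1) for $\tau_0\le1/4$. Otherwise all influences are at most $(32\rho/\delta)\mathrm{Var}\,g$. Invariance and Fact 3.5 then bound the probability by $C\tau_0^{1/k}+C(\rho/\delta)^{1/(8k)}$. This is at most $\delta/2$ for small constants $\tau_0$ and $\rho$.

**Restrictions are often flat.** Let $g$ have degree at most $k$ and $\|g\|_2=1$. For $\xi>0$, put $E=\{i:\mathrm{Inf}_i(g)>\xi\}$. The influences sum to at most $k$, so $|E|\le k/\xi$. Let $g'$ be the restriction obtained by sampling the coordinates in $E$.

The quantities $\|g'\|_2^2$ and $\mathrm{Inf}_i(g')$, for $i\notin E$, are nonnegative polynomials of degree at most $2k$ in the sampled coordinates. Their means are $1$ and $\mathrm{Inf}_i(g)$. By hypercontractivity, each has second moment at most a constant $C_1$ times its squared mean. The Paley–Zygmund and Markov inequalities give
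$$\Pr\big(\|g'\|_2^2\ge\tfrac12\big)\ge\frac1{4C_1},\qquad \Pr\Big(\max_{i\notin E}\mathrm{Inf}_i(g')>\frac\rho2\Big)\le\frac{4C_1}{\rho^2}\sum_{i\notin E}\mathrm{Inf}_i(g)^2\le\frac{4C_1k\xi}{\rho^2}.$$
For a small constant $\xi$, the restriction is therefore $\rho$-flat with probability at least $1/(8C_1)$.

**The witness.** Start from $f$, and repeat this restriction step at every leaf that is not yet flat, for $\lceil8C_1\log(2/\delta)\rceil$ rounds. This yields a decision tree of constant depth in which a random point reaches a flat leaf with probability at least $1-\delta/2$.

On a leaf $\lambda$, let $f_\lambda$ be the restriction of $f$, and define $\tilde f=f_\lambda/\|f_\lambda\|_r$. Then $\tilde f$ is a polynomial of constant degree, has the same signs as $f$, and satisfies $\|\tilde f\|_r=1$. By (7.1) and hypercontractivity, $P^*(|\tilde f|<\tau_0/C)\le\delta$.

Each orthonormal basis function of constant degree has monomial coefficients of bounded total size. So the monomial coefficient vector of $\tilde f$ has norm at most $C\sqrt N$. Also $\|\phi\|=\sqrt N$ pointwise. Thus $\tilde f$ is a witness with $B=\mathrm{poly}(d)$. ∎

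**Remark 7.2.** For a halfspace of constant mass, the covariance condition holds as soon as $D(x_i=\pm1)\ge\beta'$ for all $i$, both signs, and some constant $\beta'>0$. To see this, fix a unit vector $v$ and a small constant $\xi>0$.

- If $\max_i|v_i|\le\xi$, the Berry–Esseen theorem shows that $\langle v,x\rangle$ falls in any interval of length $\xi$ with $P^*$-probability at most $C\xi\le\alpha/2$. Hence $\mathrm{Var}_D\langle v,x\rangle\ge\xi^2/8$.
- Otherwise $|v_i|>\xi$ for some $i$. A halfspace is monotone in $x_i$, so with $D$-probability at least $\beta'$, flipping $x_i$ keeps the point in $S$. Conditioning on the other coordinates gives $\mathrm{Var}_D\langle v,x\rangle\ge\beta'\xi^2\,\mathrm{sech}^2\beta$.

### 7.2 Ising models

**Theorem 7.3.** *Fix $\Lambda$ and $\beta<1$. Let $P_J(x)\propto\exp(\sum_{i<j}J_{ij}x_ix_j)$, where $J$ ranges over symmetric matrices with zero diagonal and $\max_i\sum_j|J_{ij}|\le\beta$. Suppose that $S$ is a halfspace and that the instance is $\Lambda$-admissible for $T=(x_ix_j)_{i<j}$. Then the conclusions of Theorem 5.1 hold with $\mathrm{poly}(d)/\varepsilon^2$ samples and time $\mathrm{poly}(d/\varepsilon)$.*

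We use two published inequalities.

- **Concentration** [AKPS19]. In these models, let $g$ be multilinear of degree at most two, with non-constant coefficients of Euclidean norm one. Then $\mathbb E\exp(|g-\mathbb Eg|/C_\beta)\le2$.
- **Kolmogorov–Rogozin** [Pet95, Chapter 2]. Put $Q(X;\lambda)=\sup_t\Pr(t\le X\le t+\lambda)$. For independent $X_i$ and $0<\lambda_i\le\lambda$,
$$Q\Big(\sum_iX_i;\lambda\Big)\le C\lambda\Big(\sum_i\lambda_i^2\big(1-Q(X_i;\lambda_i)\big)\Big)^{-1/2}.$$

*Proof.* We write the model as a mixture of product distributions by the Hubbard–Stratonovich transform, as in [BB19]. The matrix $J+I$ is positive definite. Given $x\sim P_J$, draw
$$y\sim\mathcal N\big((J+I)x,\ J+I\big).$$
The joint density is proportional to $\exp(\langle x,y\rangle-\frac12y^\top(J+I)^{-1}y)$. So, given $y$, the $x_i$ are independent with fields $y_i$. Moreover, $\mathbb Ey_i^2\le5$.

**Regularity.** For a unit vector $v$, conditioning on $y$ and keeping the degree-two part of the orthogonal expansion gives
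$$\mathrm{Var}\langle v,T\rangle\ge\sum_{i<j}v_{ij}^2\,\mathbb E\big[\mathrm{sech}^2y_i\,\mathrm{sech}^2y_j\big]\ge\tfrac12\,\mathrm{sech}^45 .$$
The last step holds because $|y_i|,|y_j|\le5$ with probability at least $3/5$. The tail bound is the concentration inequality above. Glauber dynamics mixes in polynomial time under Dobrushin's condition. The parameter set has diameter $O(\sqrt d)$, and projection onto it is a convex quadratic program. Enlarge $\Lambda$ accordingly, and let $r$ and $\delta$ be as in Theorem 5.1.

**The witness.** Write $f=w_0+\langle w,x\rangle$. As in [Ser07], we separate the large weights. For a constant $n_0$ to be chosen, let $E$ index the $\min(n_0,d)$ largest values $|w_i|$, and set
$$f_1=w_0+\sum_{i\in E}w_ix_i,\qquad f_2=\sum_{i\notin E}w_ix_i,\qquad\omega^2=\sum_{i\notin E}w_i^2,\qquad\tilde f=\frac{f}{|f_1|+\omega}.$$
The denominator is positive and depends on at most $n_0$ coordinates. So $\tilde f$ has degree at most $n_0+1$ and the same signs as $f$. If $\omega=0$, then $|\tilde f|=1$ and we are done.

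Otherwise $|\tilde f|\le1+|f_2|/\omega$. Since $\mathbb Ex=0$, concentration gives $\|\tilde f\|_r\le C$. Parseval's identity under the uniform distribution bounds the coefficient norm of $\tilde f$ by $2$.

Let $\lambda=\omega/\sqrt{n_0}$ and $\lambda_i=\min(|w_i|,\lambda)$. Then $\sum_i\lambda_i^2\ge n_0\lambda^2$. Indeed, either all $n_0$ weights in $E$ have size at least $\lambda$, or all weights outside $E$ have size below $\lambda$.

Fix $t\ge1$. By Markov's inequality, with probability at least $1-10/t^2$, the coordinates with $|y_i|\le t$ contribute at least half of $\sum_i\lambda_i^2$. For these coordinates, conditionally on $y$, we have $1-Q(w_ix_i;\lambda_i)\ge1/(1+e^{2t})$ whenever $w_i\ne0$. The Kolmogorov–Rogozin inequality, applied conditionally on $y$, and Chebyshev's inequality give
$$P^*(|f|<\lambda)\le\frac{10}{t^2}+\frac{Ce^t}{\sqrt{n_0}},\qquad P^*(|f_2|>t\omega)\le\frac C{t^2}.$$
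Choose $t$ and then $n_0$ so that these probabilities sum to at most $\delta$. Outside both events,
$$|f_1|+\omega\le|f|+(t+1)\omega\le|f|\big(1+(t+1)\sqrt{n_0}\big).$$
So $|\tilde f|$ is bounded below by a constant there, and a constant multiple of $\tilde f$ is a witness. ∎

### 7.3 Learning the survival set

**Corollary 7.4.** *In the settings of Theorems 7.1 and 7.3, one can compute in time $\mathrm{poly}(d/\varepsilon)$ an efficiently evaluable set $\hat S$ with $P^*(\hat S\triangle S)\le\varepsilon$, with probability at least $0.99$.*

*Proof.* A degree-$k$ PTF is a halfspace in $\mathrm{poly}(d)$ Boolean features. Such halfspaces can be learned under any distribution in polynomial time, using statistical queries of inverse-polynomial tolerance [BFKV98]. Following [DDS15], we write a bounded query $\chi$ as
$$\mathbb E_{P^*}\chi(x,\mathbf 1_S(x))=\mathbb E_{P^*}\chi(x,0)+\alpha\,\mathbb E_D[\chi(x,1)-\chi(x,0)].$$
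Run Algorithm 1 with accuracy a small constant times the required tolerance. Replacing $P^*$ by $P_{\hat\theta}$ and $\alpha$ by $\hat\alpha$, we can then answer every query by sampling. ∎
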